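\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Dp}{\mathsf{Dp}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\tree}{\mathsf{tree}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of Weak Normalization\\ for Expansion Trees with Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herbrand's theorem allows a classical proof to be reduced to the instances it chooses for its quantifiers, and Miller's expansion trees store these instances. Aschieri, Hetzl and Weller added cuts to expansion trees and proved that their cut-reduction steps are weakly normalizing.

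We give a shorter, self-contained proof of this theorem, for the same expansion proofs and the same steps. The argument uses an order on eigenvariables in place of the order on occurrences of expansions and cuts. One computation then shows that reduction preserves both weak regularity and acyclicity, and one maximal eigenvariable determines which cuts to reduce.
\end{abstract}

\section{Introduction}

By Herbrand's theorem, the validity of a first-order formula is witnessed by finitely many instances of its quantifiers. Miller's expansion tree proofs~\cite{Miller} arrange these instances along the formula itself, and correspond to cut-free sequent proofs. For prenex formulas, cuts and weakly normalizing reductions were supplied by Heijltjes' proof forests~\cite{Heijltjes} and McKinley's Herbrand nets~\cite{McKinley}. Hetzl and Weller~\cite{HW} treated non-prenex formulas, using an auxiliary rewrite system that merges trees. More recently, Hetzl~\cite{Hetzl} simplified the proof of the $\varepsilon$-theorems by formulating the $\varepsilon$-calculus in terms of expansion proofs.

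This paper concerns the system of Aschieri, Hetzl and Weller~\cite{AHW}. It differs from all of the above: its steps only copy, decompose and substitute, with no merging, pruning or $\varepsilon$-terms. Their main theorem says that every expansion proof reduces to a cut-free expansion proof of the same sequent. Most of the work lies in showing that a step yields an expansion proof again; the rest is a termination argument. We reprove both parts from the definitions, with the following simplifications.

\medskip
\emph{Eigenvariables instead of occurrences.} In~\cite{AHW}, a dependency cycle of the reduct is mapped back, edge by edge, to the original proof. This takes a case analysis on the edges, two ways of assigning an ancestor to a new cut, and an inner induction, the ``Renamed Zone'' Lemma. We attach to each eigenvariable its \emph{address}, the list of formulas leading to it, and put $\alpha$ below $\beta$ if $\alpha$ occurs in the address of $\beta$. Cuts and $\exists$-expansions are not elements of this order, so they need no ancestors.

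\medskip
\emph{One computation for two conditions.} The addresses of the reduct are given by the single line~\eqref{eq:address} below. That line is weak regularity, and acyclicity can be read off from it.

\medskip
\emph{The choice of a cut.} In~\cite{AHW}, the cuts to be reduced are found by building a second acyclic relation, on equivalence classes of cuts, and maximizing it among classes of greatest rank. We take a maximal eigenvariable among those occurring in cut formulas, and reduce any cut formula that contains it, whatever its rank. All other cut formulas then stay exactly as they are.

\medskip
Several ingredients are not ours. Ordering the eigenvariables goes back, for cut-free trees without repeated eigenvariables, to Miller's imbedding relation~\cite{Miller}. Addresses are initial parts of the formula branches of~\cite{AHW}, and they make explicit the reading of eigenvariables as Skolem functions suggested there. The idea that dependencies do not lead out of a renamed copy is also from~\cite{AHW}, as is the propositional argument for validity. Reducing a topmost cut is Gentzen's strategy~\cite{Gentzen}; for normalization by a suitable choice of cuts in proof forests, see~\cite{Heijltjes}. Our measure is an instance of the multiset order~\cite{DM}. No result of these papers is used in the proofs.

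\subsection{Plan of the Paper}
Section~\ref{sec:trees} recalls expansion proofs and restates their acyclicity condition in terms of eigenvariables. Section~\ref{sec:cutelim} recalls the reduction steps and proves that they are sound and weakly normalizing.

\section{Expansion Trees}\label{sec:trees}

As in~\cite{AHW}, formulas are first-order, in negation normal form, and have no vacuous quantifiers. The de Morgan dual of $A$ is $\dual A$. Formulas are taken up to renaming of bound variables, substitution avoids capture, and a variable \emph{occurs} in a formula if it occurs free. A sequent is a finite set of formulas, read disjunctively. The notions in Definitions~\ref{def:tree}--\ref{def:proof} are those of~\cite{AHW}, except that we speak of addresses where they speak of branches.

\begin{definition}[Expansion Trees and Cuts]\label{def:tree}
Expansion trees $E$, with their shallow formulas $\Sh(E)$ and deep formulas $\Dp(E)$, are generated as follows:
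\[
\begin{array}{l|l|l}
E & \Sh(E) & \Dp(E)\\ \hline
L & L & L\\
E_1\circ E_2 & \Sh(E_1)\circ\Sh(E_2) & \Dp(E_1)\circ\Dp(E_2)\\
\exists x\,A+^{t_1}E_1\cdots+^{t_n}E_n & \exists x\,A & \Dp(E_1)\lor\dots\lor\Dp(E_n)\\
\forall x\,A+^{\alpha}E_0 & \forall x\,A & \Dp(E_0)
\end{array}
\]
Here $L$ is a literal and $\circ\in\{\land,\lor\}$. The third line requires $n\ge1$ and $\Sh(E_i)=A[t_i/x]$, and the fourth requires $\Sh(E_0)=A[\alpha/x]$. Each $+^{t_i}$ is an \emph{$\exists$-expansion}, and $+^\alpha$ is a \emph{$\forall$-expansion} with \emph{eigenvariable} $\alpha$. An expansion \emph{dominates} all expansions of the subtree attached to it.

A \emph{cut} is a pair $C=\{E,F\}$ of expansion trees with dual shallow formulas. Its \emph{cut formula} is whichever of the two is an atom, a disjunction or an existential formula. We put $\Dp(C)=\Dp(E)\land\Dp(F)$.
\end{definition}

Below, $\calP$ and $\calQ$ are finite lists of cuts and expansion trees, taken up to permutation. The sequent $\Dp(\calP)$ consists of the deep formulas of all members of $\calP$. The \emph{end-sequent} $\Sh(\calP)$ consists of the shallow formulas of the members that are not cuts.

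A substitution $\theta$ may be applied to a tree $E$ if it sends the eigenvariables of $E$ to variables. It acts on all formulas, terms and eigenvariables. By induction on $E$, the result is an expansion tree with $\Sh(E\theta)=\Sh(E)\theta$ and $\Dp(E\theta)=\Dp(E)\theta$.

\begin{definition}[Dependency Relation]\label{def:dep}
For occurrences $v,w$ of expansions or cuts in $\calP$, write $v<^0w$ if one of the following holds:
\begin{enumerate}
\item $v$ is a $\forall$-expansion whose eigenvariable occurs in the term of the $\exists$-expansion $w$;
\item $v$ dominates $w$;
\item $v$ is a cut containing the expansion $w$;
\item $v$ is a $\forall$-expansion whose eigenvariable occurs in the cut formula of the cut $w$.
\end{enumerate}
The \emph{dependency relation} $<$ is the transitive closure of $<^0$.
\end{definition}

\begin{definition}[Address]
Consider a $\forall$-expansion in $\calP$, belonging to a subtree $\forall x\,A+^\alpha E$. Its \emph{address} is the following list. First comes the tag $\cut$ if the expansion lies in a cut, and the tag $\tree$ otherwise. Then come the shallow formulas of the subtrees on the path from the root to $\forall x\,A+^\alpha E$, both ends included. Each conjunction or disjunction is followed by the digit $1$ or $2$, according to the side taken by the path.
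\end{definition}

\begin{definition}[Expansion Proofs]\label{def:proof}
$\calP$ is an \emph{expansion proof} if it satisfies:
\begin{enumerate}
\item (weak regularity) $\forall$-expansions with the same eigenvariable have the same address;
\item (acyclicity) there is no $v$ with $v<v$;
\item (validity) $\Dp(\calP)$ is a tautology;
\item (eigenvariable condition) no eigenvariable of $\calP$ occurs in $\Sh(\calP)$.
\end{enumerate}
\end{definition}

In~\cite{AHW}, weak regularity asks that two branches $s,\forall x\,A,A[\alpha/x],s'$ and $r,\forall x\,B,B[\alpha/x],r'$ satisfy $s=r$ and $A=B$, and lie both in cuts or both outside cuts. This is condition~1 written out.

We now introduce the order that will replace $<$.

\begin{definition}[Order on Eigenvariables]
Let $\calP$ be weakly regular, and write $\ad(\beta)$ for the common address of the occurrences of $+^\beta$. For eigenvariables $\alpha,\beta$ of $\calP$, put $\alpha\prec^0\beta$ if $\alpha$ occurs in a formula of $\ad(\beta)$. Let $\prec$ be the transitive closure of $\prec^0$.
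\end{definition}

\begin{lemma}\label{lem:order}
Let $\calP$ satisfy weak regularity and the eigenvariable condition.
\begin{enumerate}
\item[(a)] Let $w$ be any occurrence of a $\forall$-expansion $+^\beta$. Then $\alpha\prec\beta$ if and only if $v<w$ for some occurrence $v$ of a $\forall$-expansion $+^\alpha$.
\item[(b)] The relation $<$ is acyclic if and only if $\prec$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since no quantifier is vacuous, the variables in the address of $w$ are those of the root formula together with those of the terms and eigenvariables of the expansions dominating $w$. A root formula outside a cut contains no eigenvariable. Hence, for an eigenvariable $\alpha$, we have $\alpha\prec^0\beta$ exactly when
\begin{quote}
$(*)$\quad $w$ is dominated by a $\forall$-expansion $+^\alpha$, or is dominated by an $\exists$-expansion whose term contains $\alpha$, or lies in a cut whose cut formula contains $\alpha$.
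\end{quote}
Each alternative yields an occurrence $v$ of $+^\alpha$ with $v<w$. Applying this repeatedly, from the end of a $\prec^0$-chain to its beginning, proves ``only if''.

For ``if'', split a $<^0$-chain from $v$ to $w$ at its $\forall$-expansions. It suffices to treat one piece, so assume that there is no $\forall$-expansion in the interior of the chain. Then all steps after the first are by clause 2 or 3 of Definition~\ref{def:dep}. So the second element of the chain is $w$, dominates $w$, or is the cut containing $w$. The first step is by clause 2, 1 or 4, and these give the three alternatives of $(*)$.

(b) Clauses 2 and 3 only lead towards the leaves, so a $<^0$-cycle contains a $\forall$-expansion $+^\alpha$, and then $\alpha\prec\alpha$ by (a). Conversely, if $\alpha\prec\alpha$, then by (a) every occurrence of $+^\alpha$ has an occurrence of $+^\alpha$ below it in $<$. There are finitely many occurrences, so $<$ has a cycle.
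\end{proof}

\begin{example}\label{ex:bridge}
Let $S$ be a closed atom and consider the expansion proof $C_1,C_2,S,\dual S$, where
\begin{align*}
C_1&=\{\exists x\,P(x)+^{f(\beta)}P(f(\beta)),\ \forall x\,\dual P(x)+^\alpha\dual P(\alpha)\},\\
C_2&=\{\exists y\,Q(\alpha,y)+^{c}Q(\alpha,c),\ \forall y\,\dual Q(\alpha,y)+^\beta\dual Q(\alpha,\beta)\}.
\end{align*}
The chain ${+^\alpha}<C_2<{+^\beta}<{+^{f(\beta)}}$ joins the two sides of $C_1$; such dependencies are called bridges~\cite{Heijltjes,AHW}. The addresses are $\ad(\alpha)=(\cut,\forall x\,\dual P(x))$ and $\ad(\beta)=(\cut,\forall y\,\dual Q(\alpha,y))$, so $\prec$ consists of the single pair $\alpha\prec\beta$. Bridges will require no special treatment.
\end{example}

\section{Cut-Elimination}\label{sec:cutelim}

\subsection{Cut-Reduction Steps}

\begin{definition}[Cut-Reduction Steps~\cite{AHW}]
The relation $\calQ\mapsto\calQ'$ consists of the following steps. Its reflexive and transitive closure is written $\rightarrow$.

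\medskip\noindent
\textbf{Quantifier Step.} Let $\calQ=C_1,\dots,C_q,\calP$, where
\[
C_j=\{G_j,\ \forall x\,\dual A+^{\alpha_j}F_j\}\qquad(1\le j\le q)
\]
are all the cuts of $\calQ$ with cut formula $\exists x\,A$, and no $\alpha_j$ is an eigenvariable of $\calP$. Let $+^{t_1}E_1,\dots,+^{t_l}E_l$ list the expansions at the roots of $G_1,\dots,G_q$, with their subtrees. Then
\[
\calQ'=\bigl(\{E_i,F_j\theta_i\}\bigr)_{1\le i\le l,\ 1\le j\le q},\ \calP,\ \calP\theta_1,\dots,\calP\theta_l .
\]
To define $\theta_i$, let $R$ be the set of eigenvariables $\beta$ of $\calP,F_1,\dots,F_q$ such that ${+^{\alpha_j}}<{+^\beta}$ holds in $\calQ$ for some $j$ and some occurrences of these expansions. Choose pairwise distinct fresh variables $\beta^{(i)}$, for $\beta\in R$ and $1\le i\le l$. The substitution $\theta_i$ first renames each $\beta\in R$ to $\beta^{(i)}$, and then replaces $\alpha_1,\dots,\alpha_q$ simultaneously by $t_i$.

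\medskip\noindent
\textbf{Propositional Step.} For one cut formula $A\lor B$, every cut $\{E\lor F,\ E'\land F'\}$ with this cut formula is replaced by the two cuts $\{E,E'\}$ and $\{F,F'\}$.

\medskip\noindent
\textbf{Atomic Step.} One cut $\{A,\dual A\}$ with $A$ an atom is deleted.
\end{definition}

In a quantifier step, we call $\alpha_1,\dots,\alpha_q$ and the elements of $R$ the \emph{moved} variables. They are eigenvariables of $\calQ$, and each $\theta_i$ fixes all other variables.

\begin{lemma}[Moved Variables]\label{lem:moved}
Let $\exists x\,A$ be a cut formula of an expansion proof $\calQ$. Write $\calQ=C_1,\dots,C_q,\calP$, where the $C_j$ are all the cuts with this cut formula, and use the notation of the quantifier step.
\begin{enumerate}
\item[(a)] No $\alpha_j$ is an eigenvariable of $\calP$, of an $E_i$ or of an $F_k$.
\item[(b)] If an eigenvariable $\delta$ occurs in $\exists x\,A$, then $\delta\prec\gamma$ for every moved $\gamma$. In particular, no moved variable occurs in $\exists x\,A$.
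\item[(c)] If $\beta$ is an eigenvariable of $\calP,F_1,\dots,F_q$ and $\ad(\beta)$ contains a moved variable, then $\beta\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ad(\alpha_j)=(\cut,\forall x\,\dual A)$. Only the $q$ displayed $\forall$-expansions have this address, which gives (a). By Lemma~\ref{lem:order}(a), an eigenvariable $\beta$ of $\calP,F_1,\dots,F_q$ lies in $R$ if and only if $\alpha_j\prec\beta$ for some $j$. Now (c) follows by transitivity. So does (b), since $\delta\prec^0\alpha_j$ for every $j$, and $\prec$ is acyclic by Lemma~\ref{lem:order}(b).
\end{proof}

\begin{lemma}[Soundness of Cut-Reduction]\label{lem:sound}
For every cut formula of an expansion proof $\calQ$, the corresponding step is applicable. Its result $\calQ'$ is an expansion proof, and $\Sh(\calQ')=\Sh(\calQ)$.
\end{lemma}

\begin{proof}
We begin with the quantifier step. By Lemma~\ref{lem:moved}(a), its side condition holds and $\theta_i$ may be applied to $\calP$ and to the $F_j$. Moreover $\alpha_j\theta_i=t_i$, and $\beta\theta_i=\beta^{(i)}$ for $\beta\in R$. By Lemma~\ref{lem:moved}(b), we have $\Sh(F_j\theta_i)=\dual A[t_i/x]$, so each $\{E_i,F_j\theta_i\}$ is a cut. Every eigenvariable of $\calQ'$ is either \emph{old}, that is, an eigenvariable of $\calQ$, or \emph{new}, that is, one of the $\beta^{(i)}$.

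\medskip
\textbf{End-Sequent and Eigenvariable Condition.} No eigenvariable of $\calQ$ occurs in $\Sh(\calQ)=\Sh(\calP)$. Hence $\Sh(\calP\theta_i)=\Sh(\calP)$, and so $\Sh(\calQ')=\Sh(\calQ)$. This sequent contains neither old nor new eigenvariables.

\medskip
\textbf{Validity.} Suppose that a truth assignment falsifies $\Dp(\calQ')$. It falsifies $\Dp(\calP)$, and $\Dp(\calQ)$ is a tautology. So it satisfies the deep formula of one of $C_1,\dots,C_q$, and therefore some $\Dp(E_i)$. For this $i$, it falsifies $\Dp(\calP)\theta_i$, and $\Dp(\calQ)\theta_i$ is a tautology too. So it satisfies some $\Dp(C_j)\theta_i$, and therefore $\Dp(F_j\theta_i)$. Thus it satisfies the deep formula of $\{E_i,F_j\theta_i\}$, a contradiction.

\medskip
\textbf{Weak Regularity.} Let $\beta$ be an eigenvariable of $\calQ$ other than the $\alpha_j$. If $\ad(\beta)$ begins with $(\cut,\exists x\,A)$ or $(\cut,\forall x\,\dual A)$, let $a(\beta)$ be $\ad(\beta)$ with its first formula deleted. Otherwise let $a(\beta)=\ad(\beta)$. The first case applies to the expansions in the $E_i$ and $F_j$. The second applies to those in $\calP$, because $\calP$ has no cut on $\exists x\,A$.

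A $\forall$-expansion of $\calQ'$ arises in one of two ways. It may be an unchanged $+^\beta$ in $\calP$ or in an $E_i$, and then its address is $a(\beta)$. Or it is the image under some $\theta_i$ of a $+^\beta$ in $\calP$ or in an $F_j$, and then it has eigenvariable $\beta\theta_i$ and address $a(\beta)\theta_i$. If $\beta\notin R$, these are again $\beta$ and $a(\beta)$, by Lemma~\ref{lem:moved}(a) and (c). So the address in $\calQ'$ depends only on the eigenvariable, and is given by
\begin{equation}\label{eq:address}
\ad'(\beta)=a(\beta)\quad\text{for old }\beta,
\qquad\qquad
\ad'(\beta^{(i)})=a(\beta)\theta_i .
\end{equation}

\textbf{Acyclicity.} By~\eqref{eq:address}, the address of an old eigenvariable contains no new one. Hence a $\prec^0$-cycle of $\calQ'$ is entirely old or entirely new. An old cycle is also a cycle of $\calQ$, since $a(\beta)$ is part of $\ad(\beta)$. A new cycle becomes a cycle of $\calQ$ when the superscripts are erased: $t_i$ contains no new variable, so $\gamma^{(k)}$ can occur in $a(\beta)\theta_i$ only if $\gamma$ occurs in $a(\beta)$. By Lemma~\ref{lem:order}(b), applied first to $\calQ$ and then to $\calQ'$, the dependency relation of $\calQ'$ is acyclic.

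\medskip
\textbf{The Other Steps.} These are always applicable, and they change neither the end-sequent nor the set of eigenvariables. A propositional step deletes the first formula and the first digit of every address beginning with $(\cut,A\lor B)$ or $(\cut,\dual A\land\dual B)$, and leaves the other addresses alone. So equal addresses remain equal, and $\prec^0$ gains no pairs. This gives weak regularity and, by Lemma~\ref{lem:order}(b), acyclicity. Validity is preserved because $(e\lor f)\land(e'\land f')$ implies $(e\land e')\lor(f\land f')$. An atomic step removes a cut that contains no expansion and has an unsatisfiable deep formula, so it preserves all four conditions.
\end{proof}

\subsection{Complexity Measure}

A quantifier step copies every cut of its context. We therefore count distinct cut formulas and ignore how many cuts carry each of them.

\begin{definition}[Rank, Measure]
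The \emph{rank} $\rk(A)$ of a formula is the number of its binary connectives and quantifiers. If all cut formulas of $\calQ$ have rank at most $r$, put
\[
\mu_r(\calQ)=(n_r,\dots,n_0),
\]
where $n_k$ is the number of distinct cut formulas of rank $k$ in $\calQ$. We compare these tuples lexicographically, which well-orders them.
\end{definition}

Rank is unchanged by substitution and by passing to the dual.

\subsection{Weak Normalization}

\begin{theorem}[Weak Normalization]\label{thm:wn}
Every expansion proof $\calQ$ has a reduction $\calQ\rightarrow\calQ^*$ to a cut-free expansion proof $\calQ^*$ with $\Sh(\calQ^*)=\Sh(\calQ)$.
\end{theorem}

\begin{proof}
Fix a bound $r$ on the ranks of the cut formulas and argue by induction on $\mu_r(\calQ)$. If $\calQ$ is cut-free, there is nothing to do. Otherwise let $X$ be the set of eigenvariables of $\calQ$ that occur in some cut formula. If $X$ is empty, let $B$ be any cut formula. If not, $X$ has a $\prec$-maximal element $\delta$, by finiteness and Lemma~\ref{lem:order}(b), and we let $B$ be a cut formula containing $\delta$.

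Reduce all cuts on $B$. This takes one quantifier step, one propositional step, or finitely many atomic steps. By Lemma~\ref{lem:sound}, we reach an expansion proof $\calQ'$ with the same end-sequent.

Suppose that $B=\exists x\,A$. Then no moved variable $\gamma$ lies in $X$: either $X$ is empty, or $\delta\prec\gamma$ by Lemma~\ref{lem:moved}(b) while $\delta$ is maximal in $X$. So each $\theta_i$ fixes every cut formula, and $\calP\theta_i$ has the same cut formulas as $\calP$. In the set of cut formulas, the step just replaces $B$ by the formulas $A[t_i/x]$ or their duals. If $B$ is a disjunction, it is replaced by its disjuncts or their duals. If $B$ is an atom, it is removed.

In each case $B$ leaves the set of cut formulas, and only formulas of smaller rank enter it. Hence $\mu_r(\calQ')<\mu_r(\calQ)$, and the induction hypothesis applies to $\calQ'$.
\end{proof}

\begin{example}
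In Example~\ref{ex:bridge} we have $\mu_1=(2,0)$ and $X=\{\alpha\}$, so $C_2$ is reduced first. This duplicates $C_1$, but the only cut formulas left are $\exists x\,P(x)$ and $Q(\alpha,c)$, and the measure drops to $(1,1)$. Reducing $C_1$ first would give the cut formulas $\exists y\,Q(\alpha,y)$, $\exists y\,Q(f(\beta),y)$ and $P(f(\beta))$, and the measure would rise to $(2,1)$.
\end{example}

\section{Conclusion}

Weak regularity and acyclicity together say that every eigenvariable has one address, and that the eigenvariables can be listed so that each address mentions only earlier ones. In this form the two conditions are easily seen to survive a reduction step, since the new eigenvariables can be listed after the old ones. The same order selects a cut formula whose reduction leaves all others untouched. The termination argument depends on this selection, so it does not settle the conjecture of~\cite{AHW} that the steps are strongly normalizing.

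\end{document}
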